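\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{pro}{Properties}
\newtheorem*{fact}{Fact}
\newtheorem{cor}{Corollary}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\wdeg}{wdeg}
\newcommand{\N}{\mathbb{N}}

\title[A reserve parachute]{A reserve parachute: sharp degree bounds for all values of the jacobian degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The parachute inequality of Shestakov--Umirbaev, V\'en\'ereau and Kuroda bounds from below the degree
of a polynomial in algebraically independent polynomials $f_1,\dots,f_m$. It loses its content when
the parachute $\nabla$ is large. We prove a bound whose slope is positive for every value of $\nabla$.
It is optimal over the whole range of $\nabla$, given upper bounds for the degrees of the $f_j$. In
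particular, cancellations never divide the expected degree by more than $2^{\nabla}$, whatever the
number and the degrees of the polynomials. We also obtain a sharp extension of Gabber's bound on the
degree of the inverse of an automorphism to maps with non-constant jacobian.
\end{abstract}

\maketitle

Let $K$ be a field of characteristic $0$ and let $f_1,\dots,f_m\in K[x_1,\dots,x_n]$ be algebraically
independent, of total degrees $d_1,\dots,d_m$. Their jacobian matrix has rank $m$. We write
$\delta=\delta(f_1,\dots,f_m)$ for the largest degree of its $m\times m$ minors. The {\em parachute}
of \cite{V} is
$$
 \nabla=d_1+\cdots+d_m-m-\delta,\qquad\mbox{so that}\qquad 0\leq\nabla\leq d_1+\cdots+d_m-m .
$$
The letter $G$ always stands for a nonzero element $\mathcal G(f_1,\dots,f_m)$ of $K[f_1,\dots,f_m]$,
where $\mathcal G\in K[X_1,\dots,X_m]$. We put $\deg_{f_i}G=\deg_{X_i}\mathcal G$. We write $\wdeg G$
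for the degree of $\mathcal G$ when each $X_j$ has weight $d_j$. This is the degree that $G$ would have
without cancellations, and $\wdeg G\geq d_i\deg_{f_i}G$. A bar denotes the leading form of a
polynomial, and $s_i\leq+\infty$ is the degree of $\bar f_i$ over the field generated by the leading
forms of the elements of $K[f_j]_{j\neq i}$.

Extending \cite{SU}, V\'en\'ereau \cite{V} proved that
\begin{equation}\label{ven}
 \deg G\geq d_i\deg_{f_i}G-\nabla\Big\lfloor\frac{\deg_{f_i}G}{s_i}\Big\rfloor .
\end{equation}
For $0<\nabla<s_id_i$ nothing better can be said in terms of these data. Indeed, equality holds for
$i=2$ when $f_1=x_1^{sd}+x_2^{sd-\nabla}$, $f_2=x_1^d$ and $G=f_2^r(f_1-f_2^s)^q$ with $0\leq r<s$.
For $\nabla\geq s_id_i$, on the other hand, the right side of (\ref{ven}) stays below $s_id_i$ however
large $\deg_{f_i}G$ is. Kuroda \cite{K1} showed that one may subtract from $\nabla$ the parachute of
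$(f_j)_{j\neq i}$, and he recently obtained a version in positive characteristic \cite{K2}. These
inequalities have the same defect, as does that of Makar-Limanov and Yu \cite{MY} for $m=2$. The only
general linear bound we know in this range comes from Perron's theorem on algebraic dependence
\cite{Pe}:
\begin{equation}\label{perron}
 \deg G\geq\frac{\wdeg G}{d_1\cdots d_m}.
\end{equation}
When $m=n$, P{\l}oski \cite{Pl} gains a factor $[K(x_1,\dots,x_n):K(f_1,\dots,f_n)]$ in (\ref{perron}).
Neither bound takes $\nabla$ into account.

To fill the gap between (\ref{ven}) and (\ref{perron}) we cut the parachute into $m$ pieces. Fix a line
$\ell(t)=\xi+t\eta$, with $\xi,\eta\in K^n$, such that $\eta$ is not a zero of the leading form of any
nonzero minor, of any size, of the jacobian matrix. Restriction to $\ell$ preserves the degrees of all
these minors. The degree of a vector of $K[t]^n$ is the largest degree of its entries.

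\begin{defi}
Let $M\subset K[t]^n$ be the free $K[t]$-module with basis
$$
 v_j=\Big(\frac{\partial f_j}{\partial x_1}(\ell(t)),\dots,\frac{\partial f_j}{\partial x_n}(\ell(t))\Big),
 \qquad 1\leq j\leq m .
$$
Choose a basis $w_1,\dots,w_m$ of $M$ with the least possible sum of degrees, numbered by
non-decreasing degree. The integers $e_j=1+\deg w_j$ are called the {\em indices} of $f_1,\dots,f_m$
along $\ell$.
\end{defi}

Such bases are classical in the theory of polynomial matrices, see \cite{F}. We recall what we need
about them. The last two properties say that the $d_j-e_j$ are non-negative integers with sum $\nabla$.

\begin{pro}
Let $\bar w_j\in K^n$ be the coefficient of $t^{e_j-1}$ in $w_j$. Then $\bar w_1,\dots,\bar w_m$ are
linearly independent, so that for all $p_1,\dots,p_m\in K[t]$
\begin{equation}\label{orth}
 \deg(p_1w_1+\cdots+p_mw_m)=\max_j\,(\deg p_j+e_j-1).
\end{equation}
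Moreover
\begin{equation}\label{sum}
 e_1+\cdots+e_m=m+\delta=d_1+\cdots+d_m-\nabla ,
\end{equation}
and if $d_1\leq\cdots\leq d_m$ then
\begin{equation}\label{box}
 1\leq e_j\leq d_j\qquad\mbox{for } 1\leq j\leq m .
\end{equation}
\end{pro}

\begin{proof}
Suppose that $\sum_{j\leq k}c_j\bar w_j=0$ with $c_k\neq0$. Replacing $w_k$ by
$\sum_{j\leq k}c_jt^{e_k-e_j}w_j$ gives a basis with a smaller sum of degrees, which is impossible.
This proves the independence, and (\ref{orth}) follows.

The matrices with rows $v_j$ and with rows $w_j$ have the same $m\times m$ minors up to a nonzero
constant. The largest degree of these minors is $\delta$ by the choice of $\ell$, and it is
$\sum(e_j-1)$ by the independence of the $\bar w_j$. This gives (\ref{sum}).

Finally, $v_1,\dots,v_j$ have degree at most $d_j-1$. If $e_j>d_j$, then by (\ref{orth}) these $j$
independent vectors would lie in the span of $w_1,\dots,w_{j-1}$.
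\end{proof}

In the second part of the theorem the distinguished polynomial is $f_m$. Its degree need not be the
largest one, so this is no restriction.

\begin{thm}
{\rm (i)} For every $G$ one has
$$
 \deg G\geq\frac{e_1\cdots e_m}{d_1\cdots d_m}\,\wdeg G .
$$

{\rm (ii)} Number $f_1,\dots,f_{m-1}$ so that $d_1\leq\cdots\leq d_{m-1}$. Then, for every $G$ and
every $k$ with $0\leq k\leq m-1$,
\begin{equation}\label{main}
 \deg G\geq\frac{d_m-\nabla+(d_1-1)+\cdots+(d_k-1)}{d_1\cdots d_k}\,\deg_{f_m}G .
\end{equation}

{\rm (iii)} Let $d_1\leq\cdots\leq d_{m-1}$ and $d_m\in\N d_1+\cdots+\N d_{m-1}$ be positive integers,
and let $\nabla$ be any integer with $0\leq\nabla\leq d_1+\cdots+d_m-m$. Then there are
$f_1,\dots,f_m$ with these degrees and this parachute, and a non-constant $G$, for which the best of
the inequalities {\rm (\ref{main})} is an equality.
\end{thm}

For $k=0$, inequality (\ref{main}) is (\ref{ven}) with $s_m$ replaced by $1$. For $k=m-1$ its slope is
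$(\delta+1)/(d_1\cdots d_{m-1})$, which is positive and is $\delta+1$ times the slope given by
(\ref{perron}). The intermediate values of $k$ can give much more. For one hundred cubic polynomials
with $\nabla=4$ and $s_m=1$, inequality (\ref{ven}) is empty and (\ref{perron}) gives
$\deg_{f_m}G\leq3^{99}\deg G$, whereas $k=1$ gives $\deg_{f_m}G\leq3\deg G$.

\begin{proof}
(i) We work in $B=K[t,f_1,\dots,f_m]\subset K[t,x_1,\dots,x_n]$, with the total degree in
$t,x_1,\dots,x_n$. Let $B_q$ be the space of elements of $B$ of degree at most $q$. The main step is to
degenerate the $f_j$ to their linear parts along $\ell$. Counting functions by their order of vanishing
along a subvariety with positive normal bundle is an old idea, see \cite{H}. Here it gives the exact
constant that we need.

\begin{lem}
The dimension of $B_q$ is at most the number of $(\alpha_0,\dots,\alpha_m)\in\N^{m+1}$ such that
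$\alpha_0+e_1\alpha_1+\cdots+e_m\alpha_m\leq q$.
\end{lem}

\begin{proof}
Put $y=x-\ell(t)$. The change of variables from $(t,x)$ to $(t,y)$ is affine, so it preserves the total
degree. View a nonzero $H\in K[t,y]$ as a polynomial in $y$ over $K[t]$, and let $H^\circ$ be its
nonzero homogeneous component of {\em lowest} degree in $y$. Every monomial of $H^\circ$ occurs in $H$,
so $\deg H^\circ\leq\deg H$.

Let $F_j=f_j(\ell(t)+y)-f_j(\ell(t))$. Then $B=K[t,F_1,\dots,F_m]$, and $F_j^\circ$ is the linear form
$v_j\cdot y$. These $m$ linear forms are linearly independent over $K(t)$, hence algebraically
independent over $K(t)$. Write a nonzero $H\in B$ as $\sum_{k\geq k_0}P_k(F_1,\dots,F_m)$, where $P_k$
is a form of degree $k$ over $K[t]$ and $P_{k_0}\neq0$. Then
$H^\circ=P_{k_0}(v_1\cdot y,\dots,v_m\cdot y)$. Thus $H^\circ$ lies in
$$
 C=K[t,\,v_1\cdot y,\dots,v_m\cdot y]=K[t,\,w_1\cdot y,\dots,w_m\cdot y].
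$$
The span of the $H^\circ$, for $0\neq H\in B_q$, is the graded space associated with the filtration of
$B_q$ by the order in $y$. It therefore has the same dimension as $B_q$. It is contained in the space
$C_q$ of elements of $C$ of total degree at most $q$, so $\dim B_q\leq\dim C_q$.

The generators $t$ and $w_j\cdot y$ of $C$ have total degrees $1$ and $e_j$. Their leading forms are
$t$ and $t^{e_j-1}\,\bar w_j\cdot y$, which are algebraically independent by the Properties. So no
cancellation occurs in $C$, and the monomials $t^{\alpha_0}\prod(w_j\cdot y)^{\alpha_j}$ with
$\alpha_0+\sum e_j\alpha_j\leq q$ form a basis of $C_q$.
\end{proof}

We now bound $\dim B_q$ from below, as in the counting proofs of Perron's theorem. We may assume that
$G$ is not constant, and we put $\nu=\wdeg G$. Choose $c\in K^m$ at which the component of
$\mathcal G$ of weight $\nu$ does not vanish, and let $g_j=f_j-c_jt^{d_j}$. Then $B$ is the polynomial
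ring in $t,g_1,\dots,g_m$, and
$$
 G=\mathcal G(g_1+c_1t^{d_1},\dots,g_m+c_mt^{d_m})
$$
has degree exactly $\nu$ in $t$ over $K[g_1,\dots,g_m]$. Hence the elements
$$
 t^l\,G^{\alpha_0}g_1^{\alpha_1}\cdots g_m^{\alpha_m},\qquad 0\leq l<\nu,\quad\alpha\in\N^{m+1},
$$
are linearly independent over $K$. Such an element lies in $B_q$ as soon as
$\alpha_0\deg G+\sum d_j\alpha_j\leq q-\nu$. With the Lemma we get, as $q\to\infty$,
$$
 \frac{\nu}{d_1\cdots d_m\deg G}\cdot\frac{q^{m+1}}{(m+1)!}+O(q^m)\;\leq\;\dim B_q\;\leq\;
 \frac1{e_1\cdots e_m}\cdot\frac{q^{m+1}}{(m+1)!}+O(q^m).
$$
This proves (i).

\medskip
(ii) The case $m=1$ is trivial, so let $m\geq2$. Denote by $u_k$ the numerator in (\ref{main}) and by
$\lambda_k=u_k/(d_1\cdots d_k)$ the slope. The sequence $u_k$ is non-decreasing, its last term is
$u_{m-1}=\delta+1\geq1$, and
$$
 \lambda_k-\lambda_{k-1}=\frac{(d_k-1)(1-u_{k-1})}{d_1\cdots d_k}.
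$$
So $\lambda_k$ is largest for {\em the least $k$ such that $u_k\geq1$}. We fix this $k$ for the rest of
the proof. If $k\geq1$ then $u_{k-1}\leq0$, hence $1\leq u_k<d_k$ and $\lambda_k<1$.

Put $\delta'=\delta(f_1,\dots,f_{m-1})$ and $a=\delta-\delta'+1$. Since
$\delta'\leq\sum_{j<m}(d_j-1)$, we have $a\geq u_0$. We first recall the argument of \cite{K1} for the
inequality
\begin{equation}\label{kur}
 \deg G\geq a\,\deg_{f_m}G .
\end{equation}
Let $G'=\frac{\partial\mathcal G}{\partial X_m}(f_1,\dots,f_m)$. The maximal jacobian minors of
$f_1,\dots,f_{m-1},G$ are those of $f_1,\dots,f_m$ multiplied by $G'$. Expanding them along the last
row gives $\deg G'+\delta\leq\delta'+\deg G-1$, that is, $\deg G\geq\deg G'+a$. Repeating this
$\deg_{f_m}G$ times we arrive at a nonzero polynomial, whence (\ref{kur}).

Inequality (\ref{kur}) proves (\ref{main}) if $k=0$, and also if $k\geq1$ and $a\geq1$. There remains
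the case $k\geq1$, $a\leq0$. Here the indices obey an additional constraint, in which $d_m$ does not
appear.

\begin{fact}
If $a\leq0$, then $e_{m-r+1}+\cdots+e_m\leq d_{m-r}+\cdots+d_{m-1}$ for $1\leq r\leq m-1$.
\end{fact}

\begin{proof}
Let $M'$ be the module spanned by $v_1,\dots,v_{m-1}$, and let $e'_1,\dots,e'_{m-1}$ be the indices of
$f_1,\dots,f_{m-1}$ along $\ell$. By (\ref{box}) and (\ref{sum}) we have $e'_j\leq d_j$ and
$\sum e_j=a+\sum e'_j$. Write $z^+=\max(z,0)$, and let $c=d_{m-r}$.

By (\ref{orth}), the vectors of degree at most $c-2$ form a $K$-space of dimension $\sum(c-e_j)^+$ in
$M$, and of dimension $\sum(c-e'_j)^+$ in $M'$. Let $w=w'+pv_m\in M$ have degree at most $c-2$, with
$w'\in M'$ and $p\in K[t]$. The maximal minors of $v_1,\dots,v_{m-1},w$ are those of $v_1,\dots,v_m$
multiplied by $p$. So $\deg p+\delta\leq\delta'+c-2$, that is, $\deg p<c-a$. Considering the kernel
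and the image of $w\mapsto p$ we obtain, since $c-a>0$,
$$
 \sum_{j\leq m}(c-e_j)^+\leq(c-a)+\sum_{j<m}(c-e'_j)^+ .
$$
Subtracting the identity $\sum(c-e_j)=(c-a)+\sum(c-e'_j)$ gives
$$
 \sum_{j\leq m}(e_j-c)^+\leq\sum_{j<m}(e'_j-c)^+\leq\sum_{j<m}(d_j-c)^+=d_{m-r}+\cdots+d_{m-1}-rc .
$$
The left side is at least $e_{m-r+1}+\cdots+e_m-rc$.
\end{proof}

Compare $e=(e_1,\dots,e_m)$ with the non-decreasing sequence
$$
 \varepsilon=(\underbrace{1,\dots,1}_{k},\,u_k,\,d_{k+1},\dots,d_{m-1}).
$$
By (\ref{sum}) they have the same sum. For every $r$, the sum of the last $r$ terms of $e$ is at most
that of $\varepsilon$. For $r\leq m-1-k$ this is the Fact, and for $r\geq m-k$ it holds because all
$e_j\geq1$. Thus $\varepsilon$ majorizes $e$, so $\sum\varphi(e_j)\geq\sum\varphi(\varepsilon_j)$ for
every concave function $\varphi$ \cite[Theorem 108]{HLP}. With $\varphi=\log$ we find
$$
 e_1\cdots e_m\geq u_k\,d_{k+1}\cdots d_{m-1}.
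$$
Now (i) and $\wdeg G\geq d_m\deg_{f_m}G$ give $\deg G\geq\lambda_k\deg_{f_m}G$.

\medskip
(iii) Let $k$ be as above, put $u=u_k$, and write $d_m=\sum_{j<m}b_jd_j$ with $b_j\in\N$. We use $m$
variables $z_0,\dots,z_{m-1}$. If $k\geq1$, take
\begin{align*}
 f_j&=z_j+z_{j-1}^{d_j}\quad(1\leq j<k), & f_k&=z_0^{u-1}z_k+z_{k-1}^{d_k},\\
 f_j&=z_0^{d_j-1}z_j\quad(k<j<m), & f_m&=z_0+f_1^{b_1}\cdots f_{m-1}^{b_{m-1}},
\end{align*}
and $G=z_0^{u-1}z_k$. If $k=0$, take $f_j=z_0^{d_j-1}z_j$ for $j<m$, then
$f_m=z_0^u+f_1^{b_1}\cdots f_{m-1}^{b_{m-1}}$ and $G=z_0^u$.

In both cases $\deg f_j=d_j$ for all $j$. Deleting the product from $f_m$ does not change the jacobian
determinant and makes the system triangular. So this determinant is a nonzero monomial of degree
$u-1+\sum_{k<j<m}(d_j-1)$, and by the definition of $u$ the parachute is $\nabla$.

If $k=0$ then $\deg_{f_m}G=1$. If $k\geq1$, we find successively that $z_0,z_1,\dots,z_{k-1},G$ lie in
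$K[f_1,\dots,f_m]$, with degrees $1,\ d_1,\ \dots,\ d_1\cdots d_{k-1},\ d_1\cdots d_k$ in $f_m$. As
$\deg G=u$, equality holds in (\ref{main}), for $G$ and for all its powers.
\end{proof}

The proofs of (i) and (ii) use only the inequalities $\deg f_j\leq d_j$. Both parts therefore remain
true when the $d_j$ are merely integer upper bounds for the degrees, with $\nabla$ and $\wdeg$ defined
from these bounds. In that form (ii) is optimal for {\em all} $d_1,\dots,d_m,\nabla$: delete the
product from $f_m$ in the examples above. Note also that the proof of (i) works over an infinite field
of any characteristic, provided that the jacobian matrix has rank $m$.

Our first consequence involves neither $m$, nor $n$, nor the degrees of the other polynomials.

\begin{cor}\label{two}
For every $G$ one has
$$
 \wdeg G\leq2^{\nabla}\deg G ,
$$
and, for every $i$ such that $\nabla\geq d_i-1$,
$$
 \deg_{f_i}G\leq2^{\nabla-d_i+1}\deg G .
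$$
Both constants are optimal for all such values of $\nabla$ and $d_i$.
\end{cor}

\begin{proof}
For integers $1\leq e\leq d$ one has $d/e\leq2^{d-e}$. So the first inequality follows from (i),
(\ref{sum}) and (\ref{box}). For the second, let $i=m$ and let $k$ be as in the proof of (ii). If $k=0$
then $\nabla=d_m-1$ and $\lambda_0=1$. Otherwise
$$
 \lambda_k^{-1}=d_1\cdots d_{k-1}\,\frac{d_k}{u_k}\leq
 2^{(d_1-1)+\cdots+(d_{k-1}-1)+(d_k-u_k)}=2^{\nabla-d_m+1}.
$$
For optimality apply (iii) with $m=\nabla-d_m+3$, $d_1=1$ and $d_2=\cdots=d_{m-1}=2$. All the $u_k$ are
then at most $1$, so the best slope is $\lambda_{m-1}=2^{2-m}$. The choice $d_m=1$ gives equality in
the first inequality as well.
\end{proof}

For $m=2$, Makar-Limanov and Yu \cite[Proposition 1.2]{MY} proved that
$$
 \deg G\geq\Big(1-\frac{\nabla}{{\rm lcm}(d_1,d_2)}\Big)\wdeg G .
$$
Their constant is positive if neither degree divides the other. We can now settle the remaining case.

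\begin{cor}
Let $m=2$ and suppose that $d_1$ divides $d_2$. The largest constant $\lambda=\lambda(d_1,d_2,\nabla)$
for which $\deg G\geq\lambda\wdeg G$ always holds is
$$
 \lambda=1-\frac{\nabla}{d_2}\quad\mbox{if }\nabla<d_2,\qquad\quad
 \lambda=\frac{d_1+d_2-1-\nabla}{d_1d_2}\quad\mbox{if }\nabla\geq d_2 .
$$
\end{cor}

\begin{proof}
The first constant is valid by \cite{MY}. The second is valid by (i) and (\ref{sum}), because
$e_1e_2\geq e_1+e_2-1$. They equal $\lambda_0/d_2$ and $\lambda_1/d_2$ respectively. Since
$\wdeg G\geq d_2\deg_{f_2}G$, part (iii) shows that they cannot be increased.
\end{proof}

Gabber's theorem (see \cite{BCW}) states that the inverse of an automorphism of degree $d$ in $m$
variables has degree at most $d^{m-1}$. This is the case $\delta=0$, $G=x_j$ of the next corollary. Each
increase of the jacobian degree by $d-1$ saves a factor $d$.

\begin{cor}
Suppose that $\deg f_j\leq d$ for all $j$, where $d\geq2$, and write $\delta=q(d-1)+r$ with
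$0\leq r<d-1$. Then
$$
 \deg\mathcal G\leq\frac{d^{\,m-1-q}}{r+1}\,\deg\mathcal G(f_1,\dots,f_m)
$$
for every nonzero $\mathcal G\in K[X_1,\dots,X_m]$. The constant is optimal for all $m\geq2$, $d\geq2$
and $0\leq\delta\leq m(d-1)$.
\end{cor}

\begin{proof}
The integers $e_j$ lie between $1$ and $d$, and $\sum(e_j-1)=\delta$. Moving two such integers apart
decreases their product, so $e_1\cdots e_m\geq d^q(r+1)$. Apply (i) with all the upper bounds equal to
$d$, so that $\wdeg G=d\deg\mathcal G$.

For optimality take the example of (iii) with all $d_j=d$. If $\delta<m(d-1)$ it has $k=m-1-q$ and
$u=r+1$. If $\delta=m(d-1)$ it has $k=0$ and $u=d$. In both cases $\deg G=u$ and
$\deg\mathcal G\geq d^k$, which gives equality.
\end{proof}

The Lemma also applies to several polynomials at once. It gives a form of B\'ezout's inequality that
takes the jacobian into account.

\begin{cor}
If $g_1,\dots,g_m\in K[f_1,\dots,f_m]$ are algebraically independent, then
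$$
 [K(f_1,\dots,f_m):K(g_1,\dots,g_m)]\leq\frac{\deg g_1\cdots\deg g_m}{e_1\cdots e_m}
 \leq\frac{\deg g_1\cdots\deg g_m}{\delta+1}.
$$
\end{cor}

\begin{proof}
Choose a basis $h_1,\dots,h_\nu$ of this field extension inside $K[f_1,\dots,f_m]$. The elements
$h_l\,t^{\alpha_0}g_1^{\alpha_1}\cdots g_m^{\alpha_m}$ of $B$ are linearly independent over $K$.
Counting those that lie in $B_q$, as in the proof of (i), gives the first inequality. The second holds
because $\prod e_j\geq1+\sum(e_j-1)$.
\end{proof}

\begin{rem}
We have not determined the best constant when a value $s_m=s\geq2$ is prescribed as well and
$\nabla\geq sd_m$. For fixed $s$ and $d_m=d$, Corollary \ref{two} is optimal up to a factor independent
of $\nabla$. Indeed, let
$$
 f_1=z_1+z_0^{sd},\qquad f_j=z_j+z_{j-1}^2\quad(1<j<m),\qquad f_m=z_0^d .
$$
Then $s_m=s$, $\nabla=sd+m-3$ and $\deg_{f_m}z_{m-1}=s\,2^{\nabla-sd+1}$. This example suggests that
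(\ref{ven}) and Corollary \ref{two} might merge into
\begin{equation}\label{guess}
 \deg_{f_m}G\leq s_m\,2^{\nabla-s_md_m+1}\deg G\qquad\mbox{for }\nabla\geq s_md_m-1 .
\end{equation}
Inequality (\ref{guess}) holds for $s_m=1$ by Corollary \ref{two}, and for $\nabla=s_md_m-1$ by
(\ref{ven}). In general it is false, as a variant of Nagata's automorphism shows.

In $K[x_1,\dots,x_4]$ put $\Delta=x_1x_3+x_2^2$ and
$$
 f_1=x_1-2x_2\Delta-x_3\Delta^2,\quad f_2=x_2+x_3\Delta-x_4^3,\quad f_3=x_3-x_4,\quad f_4=x_4 .
$$
This is an automorphism with degrees $5,3,1,1$, so $\nabla=6$. Let $R=X_1(X_3+X_4)+(X_2+X_4^3)^2$.
This polynomial is irreducible, it is monic of degree $6$ in $X_4$, and it vanishes at
$(\bar f_1,\dots,\bar f_4)$. These four leading forms generate the field $K(\Delta,x_3,x_4)$. Hence
$\bar f_1,\bar f_2,\bar f_3$ are algebraically independent and $s_4=6$. On the other hand
$$
 \Delta=R(f_1,\dots,f_4)\qquad\mbox{and}\qquad x_1=f_1+2(f_2+f_4^3)\Delta-(f_3+f_4)\Delta^2 .
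$$
So $\deg_{f_4}x_1=13$, whereas (\ref{guess}) would allow at most $12$. The Theorem gives the bound $15$.
\end{rem}

\end{document}
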